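\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\kz}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\vecal}{\boldsymbol{\alpha}}
\newcommand{\vecsig}{\boldsymbol{\sigma}}
\newcommand{\vecn}{\boldsymbol{n}}
\DeclareMathOperator{\mtr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
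\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Individual expectation values for\\[2mm]
relativistic particles with spin 1/2\\[3mm]
in generic electrostatic potentials}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Szeg\"o limit formula for Dirac-Hamiltonians determines an average of
expectation values, provided that the classical periodic orbits have measure
zero. We show that both the average and the dynamical hypothesis can be removed
for a generic electrostatic potential of class $C^{1,\gamma}$, $\gamma<1/2$,
with a connected energy shell. Almost all individual expectation values in a
spectral interval of length proportional to $\hbar$ then converge to the
classical average, and the spin is unpolarised. The magnetic field is fixed and
may vanish.
\end{abstract}

\section{Introduction}

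Since Shnirelman's work \cite{Shn74} it has been understood that expectation
values in eigenstates can be controlled at two levels. Their average over a
short spectral interval converges to a classical average when periodic orbits
have measure zero. Almost all of the individual values converge when the
classical flow is ergodic, a property known as quantum ergodicity
\cite{Zel87,CdV85,HMR87}.

For relativistic particles with spin 1/2 the first level was reached by Bolte
\cite{Bol01}. Building on the semiclassical propagator of \cite{BK99}, he
obtained a trace formula with observables and a Szeg\"o limit formula, and he
observed that these do not determine individual expectation values. Bolte and
Glaser \cite{BG02,BG04} then proved quantum ergodicity for Dirac-Hamiltonians,
assuming that the combined flow of position, momentum and classical spin is
ergodic. On Riemannian manifolds the corresponding assumption concerns the
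frame flow \cite{JS07}. Such assumptions are hard to verify, and for smooth
potentials invariant tori often rule them out \cite{MM74,EGP25}.
Equidistribution without a dynamical assumption has been obtained by perturbing
a Laplacian with a small operator \cite{CG18}, but that operator is not a
potential.

In this paper we reach the second level with no assumption on the dynamics. We
prove quantum ergodicity, including spin, for a dense $G_\delta$ set of
electrostatic potentials of class $C^{1,\gamma}$, $0\le\gamma<1/2$, among those
whose energy shell is regular and connected. The potentials do not depend on
$\hbar$, the limit is taken along all $\hbar\to0$, and the spectral intervals
are as short as in \cite{Bol01}. To our knowledge this is the first
unconditional result of its kind for Dirac-Hamiltonians on $\rz^3$.

The category argument follows Oxtoby and Ulam \cite{OU41}. The difficulty lies
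in its density step, because a potential acts on all momenta at a given
position and cannot be localised in phase space. We use a cascade of thin
gratings that amplifies microscopic randomness. It is inspired by stochastic
acceleration \cite{KP80} and by cascades of shears in transport theory
\cite{DEIJ22}. Returns are removed by perturbing a non-recurrent piece of a
trajectory, as in \cite{KH07}. Random perturbations on several scales, followed
up to the first close return, also occur in recent work on generic $C^1$
diffeomorphisms \cite{Gen26}.

Sections~2 and~3 introduce the Hamiltonian and the observables and formulate
the result. The cascade is constructed in section~4, and returns are treated
in section~5. Section~6 concludes that small perturbations make the classical
motion approximately ergodic. Section~7 provides the semiclassical estimates
for $C^1$ potentials, and section~8 completes the proof.

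\section{The Dirac-Hamiltonian}

We set the speed of light to one and absorb the charge into the potentials, so
that
\begin{equation}
\hat H=\vecal\cdot(-\ui\hbar\nabla-A(x))+m\alpha_0+\vp(x)
\end{equation}
on $L^2(\rz^3)\otimes\kz^4$, with the usual Dirac matrices $\alpha_0,\vecal$.
We fix $m>0$, an energy $E\in(-m,m)$, an exponent $0\le\gamma<1/2$, and a
smooth vector potential $A$ that is bounded with all its derivatives. The
potential $\vp$ varies in the Banach space $\cX$ obtained by closing
$C_0^\infty(\rz^3;\rz)$ in the $C^{1,\gamma}$ norm (the $C^1$ norm if
$\gamma=0$).

The operator $\hat H$ is self-adjoint on the Sobolev space $H^1$. Its spectrum
in $(-m,m)$ is discrete, since $(\hat H-\vp)^2\ge m^2$ and $\vp$ vanishes at
infinity. Let $\psi_n$ be any orthonormal system of eigenspinors for this part
of the spectrum, with eigenvalues $E_n$. We write $\Pi_\omega$ for the spectral
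projector of $[E-\hbar\omega,E+\hbar\omega]$ and $N_\omega$ for its rank.

As phase space coordinates we use $x$ and the kinetic momentum $p=\xi-A(x)$.
The symbol $H=\vecal\cdot p+m\alpha_0+\vp$ has the double eigenvalues
$\vp\pm\ve$, where $\ve=\sqrt{m^2+p^2}$. The eigenprojectors $P_\pm$ depend
only on $p$, and
\begin{equation}
P_+=V_+V_+^\dagger\ ,\qquad
V_+=\frac1{\sqrt{2\ve(\ve+m)}}\begin{pmatrix}\ve+m\\ p\cdot\vecsig\end{pmatrix}.
\end{equation}
Let $\cU\subset\cX$ be the set of potentials such that
\begin{enumerate}
\item $\vp<E+m$ everywhere,
\item the allowed region $D=\{\vp<E-m\}$ is non-empty and connected,
\item $\nabla\vp\neq0$ on $\{\vp=E-m\}$.
\end{enumerate}
This set is open, because a compact regular level set is stable under
$C^1$-small perturbations. For $\vp\in\cU$ the anti-particle shell is empty,
and the particle shell $\Omega=\{\vp+\ve=E\}$ is compact. Apart from the null
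set $\{p=0\}$ we parametrise $\Omega$ by $(x,e)\in D\times S^2$, with $e=p/|p|$.
Normalised Liouville measure $\mu$ is then proportional to
$|p|\,\ve\,\ud x\,\ud e$.

\section{Observables and their classical time evolution}

As in \cite{Bol01}, an observable $\hat B=\Op(B)$ is a Weyl operator whose
$4\times4$ symbol is $B_0+O(\hbar)$ in the class of functions that are bounded
with all derivatives. Its classical average is
\begin{equation}
\overline B=\frac12\int_\Omega\mtr(P_+B_0)\,\ud\mu\ .
\end{equation}

With $F=-\nabla\vp$, the classical motion and the precession of a spin vector
$\vecn$ are governed by \cite{BK99}
\begin{equation}\label{eom}
\dot x=v=\frac p\ve\ ,\quad \dot p=F+v\times\curl A\ ,\quad
\dot\vecn=\Lambda\times\vecn\ ,\quad
\Lambda=\frac{p\times F}{\ve(\ve+m)}-\frac{\curl A}{\ve}\ .
\end{equation}
We identify a hermitian matrix $f=f_0+\vecn\cdot\vecsig$ with
$(f_0,\vecn)\in\rz^4$. Rotations act only on $\vecn$, and
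$\Lambda\times f$ means $(0,\Lambda\times\vecn)$. For $\vp\in C^2$, equations
\eqref{eom} define a $\mu$-preserving flow $\Phi^t$, rotations $\cR^t(z)$, and
an orthogonal group $U^tf=(\cR^t)^{-1}f\circ\Phi^t$ on $L^2(\mu;\rz^4)$. Its
generator is
\begin{equation}
Lf=v\cdot\nabla_xf+(F+v\times\curl A)\cdot\nabla_pf-\Lambda\times f\ .
\end{equation}
For $\vp\in C^1$ the flow need not be unique, but $Lf$ still makes sense for
smooth $f$.

We need the infinitesimal form of the Egorov theorem \cite{BG02,BG04}. If $\vp$
is smooth and $f\in C_0^\infty$, then
\begin{equation}\label{egorov}
\frac\ui\hbar\bigl[\hat H,\Op(V_+fV_+^\dagger)\bigr]=\Op(f_1)+O(\hbar)
\qquad\text{with}\qquad V_+^\dagger f_1V_+=Lf\ .
\end{equation}
Schur's test gives $\|[W,\Op(q)]\|\le C_q\hbar\|\nabla W\|_\infty$ for Lipschitz
functions $W(x)$ and $q\in C_0^\infty$. By approximation, \eqref{egorov}
therefore holds for all $\vp\in\cX$ with remainder $o(1)$, where $F(x)$ is
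understood as a multiplication operator.

The remaining sections establish the following statement.

\begin{theorem}
There is a dense $G_\delta$ set $\cG\subset\cU$ such that for every
$\vp\in\cG$ and every $\omega>0$,
\begin{equation}\label{count}
0<\liminf_{\hbar\to0}\hbar^2N_\omega\le\limsup_{\hbar\to0}\hbar^2N_\omega<\infty\ .
\end{equation}
Moreover, for every observable $\hat B$ and every choice of the eigenspinors,
\begin{equation}\label{QE}
\lim_{\hbar\to0}\frac1{N_\omega}\sum_{|E_n-E|\le\hbar\omega}
\bigl|\langle\psi_n,\hat B\psi_n\rangle-\overline B\bigr|^2=0\ .
\end{equation}
\end{theorem}

\section{Random kicks}

Fix a smooth $\vp_0\in\cU$. In this section we construct a small random
perturbation under which two neighbouring trajectories merge with probability
at least $1/2$.

Write $x=(s,y)$ and $p=(p_1,\eta)$ with $y,\eta\in\rz^2$. Where $p_1>0$ we use
$s$ as time and $w=(y,\eta)$ as coordinates on the shell. The flow preserves
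$\ud w$, and $\ud\mu$ is proportional to $\ud s\,\ud w/v_1$. The slope of a
trajectory is $u=\ud y/\ud s=\eta/p_1$.

A \emph{window} is a plane $s=c$ together with a compact set $\cK$ of values
$w$ for which $p_1>0$. For small $\Delta>0$, the trajectories through a
neighbourhood of $\cK$ cross the slab $|s-c|\le2\Delta$ in time less than
$1/2$, with $p_1$ bounded below and $|u|\le u_0$. Choose a cut-off
$\vartheta(y)$ that equals one near these trajectories and satisfies
$[c-2\Delta,c+2\Delta]\times\supp\vartheta\subset D$. All this persists for
\emph{backgrounds} $\vp_0+G$ with $G$ smooth and small in $C^{10}$. Constants in
this section are uniform in such $G$.

We add a $C^1$-small potential $W$ and work in the interaction picture.
Background trajectories are labelled by their value $w$ at $s=c$. We denote
their position by $y(s;w)$ and their spin rotation from $c$ to $s$ by
$\cR(s;w)$. A perturbed trajectory is described by the label $w$ of the
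background trajectory through its current point $(y,\eta)$, and by its spin
rotation multiplied from the left by $\cR(s;w)^{-1}$. This product changes from
its initial value by a left factor $S=\exp(\theta\times)$. By \eqref{eom},
$\zeta=(w,\theta)$ satisfies
\begin{equation}\label{inter}
\frac{\ud\zeta}{\ud s}=-\Gamma(s,\zeta)\,\nabla W+O(|W|)
\end{equation}
with a smooth $7\times3$ matrix $\Gamma$. For $Y\in\rz^2$ put
$\iota(s,w)Y=\Gamma(s,(w,0))\,(-u\cdot Y,Y)$. This is the response to an impulse
perpendicular to the velocity. At $s=c$ its two components are
\begin{equation}\label{iota}
\iota^wY=\frac{(0,Y)}{v_1}\ ,\qquad \iota^\theta Y=\frac{\Theta Y}{v_1}\ ,
\qquad\text{where}\quad\Theta Y=\frac{p\times(-u\cdot Y,Y)}{\ve(\ve+m)}\ .
\end{equation}
An impulse $Y$ at $s'$ shifts the position at $s>s'$ by
$(s-s')(1+uu^T)Y/(p_1v_1)+O((s-s')^2)$. For small $s-s'$ it follows that
\begin{equation}\label{nondeg}
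\ud_wy(s;w)\,\iota^w(s',w)\quad\text{and}\quad
\bigl(\iota^w(s',w),\iota^w(s,w)\bigr)
\quad\text{have inverses of norm }O\bigl((s-s')^{-1}\bigr).
\end{equation}
These are a $2\times2$ and a $4\times4$ matrix, respectively.

Let $\beta>0$ be small, depending on $\gamma$. To a small \emph{size} $\ka$ we
associate the scales
\begin{equation}
\ka'=\ka^{1+3\beta},\quad \ell=\ka^{1+3\beta+\beta^2},\quad
\rho=\ka^{4\beta},\quad R=\rho^2,\quad d(\ka)=1/\log(1/\ka)\ .
\end{equation}
We use two kinds of potential supported in a slab of thickness $O(R)$ about a
plane $s=s_0$. A \emph{seed} is random:
\begin{equation}
W=\frac\ka R\,\chi_0\Bigl(\frac{s-s_0}R\Bigr)\vartheta(y)\,\Xi(y)\ ,\qquad
\Xi(y)=-\sum_{n\in{\mathbb Z}^2}\chi_1\Bigl(\frac y\rho-n\Bigr)\,a_n\cdot(y-\rho n)\ .
\end{equation}
Here $\int\chi_0=1$, $\chi_1=1$ near $[-\frac12,\frac12]^2$, and the $a_n$ are
independent and uniform in $[-1,1]^2$. A \emph{grating} is deterministic:
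\begin{equation}
W=F_0\,\ell\,\chi_2\Bigl(\frac{s-s_0}R\Bigr)\vartheta(y)\sum_{i=1,2}\cos\frac{\phi_i}\ell\ ,
\qquad\phi_i=y_i+\frac{(s-s_0)^2}{2R}\ ,\qquad F_0=\frac\ka{\sqrt{2\pi\ell R}}\ .
\end{equation}
Here $\chi_2=1$ on $[-u_0-1,u_0+1]$. All three cut-offs are in $C_0^\infty$.

A seed has $C^2$ norm $O(\ka/\rho^5)=O(\ka^{1-20\beta})$. A grating has
$C^{1,\gamma}$ norm $O(F_0\ell^{-\gamma})=O(\ka^{1/2-\gamma-O(\beta)})$. We fix
$\beta<1/40$ such that the last exponent is positive. This is the only place
where $\gamma<1/2$ is used.

\begin{lemma}\label{slab}
A seed or grating changes $\zeta=(w,0)$ by
$\ka\,\iota(s_0,w)Y+O(\ka^{1+3\beta})$. For a seed one may take
$Y=-\nabla\Xi(y(s_0;w_*))$, for any $w_*$ with $|w-w_*|\le\ka^{1/2}$. For a
grating, $Y_i=\sin(\phi_i^*(w)/\ell+\pi/4)$, where $\phi^*$ is bounded in $C^2$
and $\phi^*(w)=y(s_0;w)+O(R)$ in $C^1$.
\end{lemma}

\begin{proof}
For a seed, $|W|\lesssim\ka/\rho$, $|\nabla_yW|\lesssim\ka/R$ and
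$|\partial_sW|\lesssim\ka/\rho^3$. Hence the variation of $\zeta$ in the slab is
$O(\ka/\rho)$, which is $O(R)$, and $\int|W|\,\ud s\lesssim\ka\rho$. In
\eqref{inter} insert $\partial_sW=\ud W/\ud s-u\cdot\nabla_yW$ and integrate
the total derivative by parts. This produces an error $O(R\ka/\rho)=O(\ka\rho)$.
Freezing $\Gamma$ and $u$ costs $O(\ka R)$. Freezing the argument of
$\nabla\Xi$ at $y(s_0;w_*)$ costs $O(\ka(R+\ka^{1/2})/\rho)$. All these errors
are $O(\ka^{1+3\beta})$.

For a grating,
$-\nabla W=F_0\chi_2\sum_i\nabla\phi_i\sin(\phi_i/\ell)+O(F_0\ell/R)$ along the
trajectory. Let $\phi_i^0(s)$ be the value of $\phi_i$ on the background
trajectory $w$. Up to $O(F_0\ell)$, the change of $\zeta$ at any stage of the
crossing is
\[
F_0\sum_i\operatorname{Im}\int f_i(s)\,\ue^{\ui\phi^0_i(s)/\ell}\,\ud s\ ,\qquad
f_i=\chi_2\,\Gamma(s,\zeta(s))\nabla\phi_i\;\ue^{\ui(y_i(s)-y_i(s;w))/\ell}\ .
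\]
Let $M$ be the maximal change of $\zeta$ in the slab, and let
$f_i^0=\chi_2\Gamma(s,(w,0))\nabla\phi_i$. We have
$|\ud\zeta/\ud s|\lesssim F_0$, and the true and background slopes differ by
$O(M+F_0\ell)$. In the norm given by supremum plus total variation, therefore,
$\|f_i^0\|\lesssim1$ and $\|f_i-f_i^0\|\lesssim F_0R+RM/\ell$.

Since $(\phi_i^0)''=1/R+O(1)$, van der Corput's lemma bounds the integral of
$\ue^{\ui\phi_i^0/\ell}$ over any subinterval by $O(\sqrt{\ell R})$. Integration
by parts gives $M\lesssim\ka(1+F_0R+RM/\ell)+F_0\ell$. As
$\ka R/\ell=\ka^{5\beta-\beta^2}\to0$, we obtain $M\lesssim\ka$. Replacing $f_i$
by $f_i^0$ thus costs $O(\ka(F_0R+\ka R/\ell))=O(\ka^{1+3\beta})$.

The phase $\phi_i^0$ has a single critical point, at $s_0-Ru_i+O(R^2)$, where
$\chi_2=1$. Its critical value $\phi_i^*(w)$ has the stated properties.
Stationary phase in the variable $(s-s_0)/R$, with large parameter $R/\ell$,
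gives the asserted main term with error $O(\ka(R+\ell/R))$.
\end{proof}

Choose a small cut-off $\ka_*>0$. A \emph{kicker} of size $\ka$ at $s_0$ is
defined recursively. If $\ka\le\ka_*$, it is a seed of size $\ka$ at $s_0$.
Otherwise it is a kicker of size $\ka'$ at $s_0-d(\ka)$, followed by a grating
of size $\ka$ at $s_0$. Its slabs are disjoint and lie within $d(\ka)/\beta$ of
$s_0$. By Lemma~\ref{slab} it always changes $\zeta$ by $O(\ka)$. Below,
$\|\cdot\|_{\rm TV}$ is the total variation distance, that is, the least
probability with which a coupling of two laws fails.

\begin{lemma}\label{kicker}
The following holds for small $\ka$, uniformly in $\ka_*$. For each $w_*$ there
is a law $\nu$ on a fixed bounded subset of $\rz^2$ with
\begin{equation}\label{flat}
\|\nu(\cdot+h)-\nu\|_{\rm TV}\le C|h|^{1/2}\ .
\end{equation}
For every initial label $w$ with $|w-w_*|\le\ka^{1/2}$, the seed variables can
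be coupled to a vector $Y$ of law $\nu$ so that, with probability at least
$1-\ka^{\beta^2/3}$, the change of $\zeta$ is within $\ka^{1+2\beta}$ of
$\ka\,\iota(s_0,w)Y$.
\end{lemma}

\begin{proof}
For a seed, the vector $Y$ of Lemma~\ref{slab} is the sum of one $a_n$ and a
vector independent of it. This gives \eqref{flat} and the assertion.

Now suppose that the lemma holds for size $\ka'$, with vector $Y'$. Except with
probability $\ka'^{\,\beta^2/3}$, the label $w_1$ at the entrance of the grating
satisfies
\[
\frac{\phi^*(w_1)}\ell=\frac{\phi^*(w)}\ell
+\frac{\ka'}\ell\,\ud\phi^*(w)\,\iota^w(s_0-d(\ka),w)\,Y'
+O\bigl(\ka^{2\beta+5\beta^2}\bigr)\ ,
\]
because $\ka'^{\,1+2\beta}/\ell=\ka^{2\beta+5\beta^2}$. By \eqref{nondeg},
translating the main term by a vector in $[0,2\pi]^2$ amounts to translating
$Y'$ by $O(\ka^{\beta^2}/d(\ka))$. Modulo $2\pi$, the average of these
translates is uniformly distributed. So by \eqref{flat} the main term can be
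coupled to a uniform pair of angles, with failure probability
$O(\ka^{\beta^2/2}d(\ka)^{-1/2})$.

Let $Y$ consist of the sines of these angles, shifted by $\pi/4$. Its law is a
product of two arcsine laws, which satisfies \eqref{flat}. The total error is
$O(\ka^{1+2\beta+5\beta^2}+\ka^{1+3\beta})$, which is less than
$\ka^{1+2\beta}$. The total failure probability is less than $\ka^{\beta^2/3}$.
\end{proof}

We now assemble the \emph{cascade} of the window. Let $\ka_0$ be small and put
$\ka_j=\ka_0^{(1+\beta)^j}$. Place one kicker of size $\ka_0$ at $c$. To its
right place two kickers of size $\ka_1$, then two of size $\ka_2$, and so on,
all with independent seeds. The successor of a kicker of size $\ka$ is put at
distance $3d(\ka)/\beta$ from it.

The cascade lies within $O(d(\ka_0))$ of $c$. Its $C^{1,\gamma}$ norm tends to
zero with $\ka_0$, uniformly in $\ka_*$ and in the seed variables. It is of
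class $C^2$, since it has finitely many gratings and the $C^2$ norms of its
seeds are summable.

\begin{lemma}\label{merge}
Let $\ka_0$ be small and $\tau=\ka_0^{1+\beta/2}$. Let $w\in\cK$, $|h|\le1$ and
$w'=w+\tau(0,h)$. Two copies of the cascade can be coupled so that, with
probability at least $1/2$, the trajectory $w$ in the first copy and the
trajectory $w'$ in the second leave with the same label, and their rotations
satisfy
\begin{equation}
S'=\exp(-\tau\,\Theta h\times)\,S+O(\ka_1)\ .
\end{equation}
\end{lemma}

\begin{proof}
In the first kicker use Lemma~\ref{kicker} with $w_*=w$, and couple the two
vectors by $Y'=Y-(\tau/\ka_0)v_1h$. By \eqref{iota} the labels then differ by
$O(\ka_0^{1+2\beta})$, and $\theta'-\theta=-\tau\Theta h+O(\ka_0^{1+2\beta})$.

Suppose that before the two kickers of size $\ka_j$ the labels differ by
$O(\ka_{j-1}^{1+2\beta})$, and hence by at most $\ka_j^{1+\beta/2}$. Take the
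current label of the first copy as $w_*$. By \eqref{nondeg} the difference is
cancelled by shifting the two vectors $Y$ of the second copy by
$O(\ka_j^{\beta/2}/d(\ka_j))$. By \eqref{flat} and Lemma~\ref{kicker} this can
be done with failure probability $O(\ka_j^{\beta^2/3})$. The labels then differ
by $O(\ka_j^{1+2\beta})$.

The sum of all failure probabilities is small, and on success the difference of
the labels tends to zero as $j\to\infty$. The kickers with $j\ge1$ rotate the
spin by $O(\ka_1)$ in total.
\end{proof}

\section{Recurrences}

Lemma~\ref{merge} concerns a single passage. To use it for long times we must
prevent a trajectory from meeting the same seed variable twice.

Fix finitely many windows with disjoint slabs, and fix $\ka_0$. Let $W$ be the
sum of their cascades. Let $\cC\subset\rz$ be the closure of the set of all
centres $s_0$ that occur for some $\ka_*$. This set is compact and countable.
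For each $r_1>0$ the potentials $W$ are bounded in $C^3$ on
$\{\dist(s,\cC)\ge r_1\}$, uniformly in $\ka_*$ and the seed variables. We call
a trajectory \emph{$(r,\sigma)$-simple} on $[0,T]$ if
\begin{equation}
|x(t)-x(t')|\ge\min(r|t-t'|,\sigma)\qquad\text{for all }t,t'\in[0,T]\ .
\end{equation}

\begin{lemma}\label{simple}
For $T,\delta>0$ there are $r,\sigma>0$ and a random $G\in C_0^\infty(D)$ with
$\|G\|_{C^{10}}\le\delta$ that have the following property. For every $W$ as
above, and for $W=0$, the trajectories of $\vp_0+G+W$ that are not
$(r,\sigma)$-simple on $[0,T]$ have expected Liouville measure at most $\delta$.
\end{lemma}

\begin{proof}
All Liouville measures that occur are bounded by $C\,\ud x\,\ud e$. Since
$\mu(|p|\le2r_0)=O(r_0^3)$ and $\dot p$ is bounded, the trajectories that meet
$\{|p|\le r_0\}$ during $[0,T]$ have measure $O((T+1)r_0^2)$. Make this less
than $\delta/3$ and discard them. There are $t_0,r>0$ such that along the other
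trajectories, within any time $10t_0$, the direction $e$ changes by less than
$1/10$ and $|x(t)-x(t')|\ge r|t-t'|$. Next discard the trajectories with
$\dist(s(t_i),\cC)<r_1$ at one of the times $t_i=it_0\le T$. For small $r_1$
these also have measure less than $\delta/3$.

Let ${\mathcal B}_j(\sigma)$ be the event that a remaining trajectory has
$|x(t)-x(t')|\le\sigma$ for some times with $t_0\le t'-t\le jt_0$. The event
${\mathcal B}_{10}(\sigma)$ is empty for $\sigma<rt_0$. Given $j\ge10$ and a
small $\sigma'$, we construct an arbitrarily small random term $G_j$ such that
\begin{equation}\label{step}
{\mathbb P}\bigl({\mathcal B}_{j+1}(\sigma)\setminus{\mathcal B}_j(\sigma')\bigr)
\le C'\sigma\qquad\text{for }\sigma\le\sigma'\ .
\end{equation}
The constant $C'$ will not depend on $W$ or on other small smooth terms in the
potential. The lemma follows by taking $G$ to be a sum of independent $G_j$,
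$10\le j\le T/t_0$, and choosing the radii successively.

Put $\lambda=\sigma'/20$ and
\[
G_j(x)=\epsilon\sum_n\chi\bigl(|x-x_n|/\lambda\bigr)\,b_n\cdot(x-x_n)\ .
\]
Here $\chi\ge0$ is smooth, equal to one near $0$ and supported in $[0,1)$. The
$b_n$ are independent and uniform in the unit ball, and $\epsilon$ is as small
as we wish. The $x_n$ are the points of $\lambda^2{\mathbb Z}^3$ within distance
$2\sigma'$ of the part of $D$ where $|p|\ge r_0/2$ for $\vp_0$.

On the event in \eqref{step} there is a return with $jt_0<t'-t\le(j+1)t_0$.
Choose $t_i\in[t+2t_0,t+3t_0]$. Every time in $[t,t']$ is within $jt_0$ of
$t_i$. So at those times in $[t,t']$ that differ from $t_i$ by at least $t_0$,
the trajectory is outside the ball of radius $\sigma'$ about $x(t_i)$. By
invariance of Liouville measure it suffices to estimate the probability of this
situation for a fixed state $(x,e)$ at time $t_i$.

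Select grid points within $2\lambda^2$ of $x+\sigma'e/3$ and $x+2\sigma'e/3$.
Let $b\in\rz^4$ collect the components perpendicular to $e$ of their two
variables $b_n$, and fix all other components and variables. Let $w(b)$ be the
transverse position, divided by $\sigma'$, and the transverse momentum with
which the trajectory crosses the plane perpendicular to $e$ through
$x+9\sigma'e/10$.

The potential is bounded in $C^3$ on the ball, so after rescaling the motion
there tends to straight motion as $\sigma'\to0$. On a line through its centre,
each bump gives a transverse impulse proportional to the perpendicular part of
$b_n$. The variational equation therefore shows that $\partial w/\partial b$ is
a non-zero multiple of
\[
\begin{pmatrix}(\frac9{10}-\frac13)/|p|&(\frac9{10}-\frac23)/|p|\\1&1\end{pmatrix}
\otimes1_2+o(1)\ ,
\]
uniformly in $b$, when $\sigma'$ and then $\epsilon$ are small. Hence
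$b\mapsto w(b)$ is injective, with Jacobian bounded below.

Between $t$ and $t'$ the trajectory meets the two selected bumps only in this
one passage. Before and after it, the trajectory follows the flow with these
bumps removed, which does not depend on $b$. Thus $x(t)$ lies on a fixed curve
of length at most $T$, and the orbit of $w(b)$ under a fixed flow comes within
$\sigma$ of that curve in time at most $T$. Such an orbit spends time at least
$\sigma$ in the $2\sigma$-neighbourhood of the curve, which has measure
$O((T+1)\sigma^2)$. By invariance, applied to a short flow box over the plane,
the set of such $w$ has Lebesgue measure at most $C'\sigma$. Integration over
the remaining variables proves \eqref{step}.
\end{proof}

\section{Classical time averages}

We write $A_T=T^{-1}\int_0^TU^t\,\ud t$. For $b=(b_0,\vecn)$ we write
$\bar b=(\int b_0\,\ud\mu,0)$.

\begin{prop}\label{approx}
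Let $\vp_0\in\cU$ be smooth, $b\in C_0^\infty(\rz^6;\rz^4)$ and $\delta>0$.
There are $T>0$ and $\vp\in\cU\cap C^2$ with $\|\vp-\vp_0\|_{\cX}<\delta$ such
that, for the dynamics of $\vp$,
\[
\|A_Tb-\bar b\|_{L^2(\mu)}<\delta\ .
\]
\end{prop}

\begin{proof}
Suppose not. After subtracting a constant and rescaling $b$ and $\delta$, we
may assume that $|b|\le1$, that $\bar b=0$ for $\vp_0$, and that
$\|A_Tb\|\ge\delta$ for all $T$ and all $C^2$ potentials near $\vp_0$. Our
perturbations leave $D$ unchanged, so we regard all functions on energy shells
as functions on $D\times S^2$.

\emph{An almost invariant function.} Fix finitely many windows with disjoint
slabs. Consider the potentials $\vp_0+G+W$, where $W$ depends on the collection
$a$ of all seed variables. Define
\[
g_a=\frac2T\int_0^T\Bigl(1-\frac tT\Bigr)U_a^tb\,\ud t\ ,\qquad g=\Ex\,g_a\ .
\]
Then $|g_a|\le1$ and $\langle b,g_a\rangle=\|A_Tb\|^2\ge\delta^2$. Also
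$|U_a^tg_a-g_a|\le4/T$ for $0\le t\le1$. In what follows, norms refer to the
Liouville measure with the seeds removed. The density of the actual measure
with respect to this one tends to one uniformly as $\ka_*\to0$. We claim that
for each $\ka_0$ one can choose $T$, $\ka_*$ and an arbitrarily small $G$ such
that
\begin{equation}\label{almost}
\Ex\,\|U_a^tg-g\|^2_{L^2}\le\tau^4\qquad\text{for }0\le t\le1\ .
\end{equation}

Choose $T$ large, and apply Lemma~\ref{simple} with time $T+1$ and a very small
tolerance. We may decrease the resulting $\sigma$ at fixed $r$. Then take
$\ka_*$ so small that each individual seed term has support of diameter less
than $\sigma/10$. Since the lemma is uniform in $W$, we can fix a realisation of
$G$ for which the non-simple trajectories have very small measure on average
over $a$.

Divide space into cubes of side $\sigma/10$ and assign each seed variable to a
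cube that meets the support of its term. This gives finitely many groups of
variables. Each group acts only inside the corresponding tripled cube, whose
diameter is less than $\sigma$. For a starting point $z$, let $J$ be the set of
groups whose closed tripled cubes are met during $[0,t]$. Let $a'$ be an
independent copy of $a$, and let $\tilde a$ agree with $a$ on $J$ and with $a'$
elsewhere. The event $\{J=J_0\}$ depends only on the variables in $J_0$. Hence
$\tilde a$ has the same law as $a$, and it gives the same trajectory up to time
$t$.

Unless the trajectory for $\tilde a$ meets the tripled cube of a group in $J$
again during $[t,t+T]$, we have
\[
(U^t_{\tilde a}g_{\tilde a})(z)=\cR_a^t(z)^{-1}g_{a'}(\Phi_a^tz)\ .
\]
The right-hand side has expectation $\Ex\,U_a^tg(z)$. If the exceptional event
occurs for a simple trajectory, the two visits are less than $\sigma/r$ apart
in time, and so $\dist(s(t),\cC)\le\sigma/r+2\sigma$. This has arbitrarily
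small measure, because $\cC$ is a compact null set. Therefore
$\|g-\Ex\,U_a^tg\|_{L^1}$ can be made arbitrarily small, uniformly in $t$. The
identity
\[
\Ex\,\|U_a^tg-g\|^2=2\langle g,g-\Ex\,U_a^tg\rangle+\Ex\,\|U_a^tg\|^2-\|g\|^2
\]
now gives \eqref{almost}, since the last two terms cancel as $\ka_*\to0$.

\emph{A differential equation.} In one of the windows, let $z(s;w)$ be the
background trajectory and put
\[
g^\pm(w)=\frac1\Delta\int_{\Delta<\pm(s-c)<2\Delta}\cR(s;w)^{-1}g(z(s;w))\,\ud s\ .
\]
Let $w_{\rm out}$ and $S$ be the label and rotation after the cascade. The
vector $g^-(w)-S^{-1}g^+(w_{\rm out})$ is an average of the vectors
$\cR(s;w)^{-1}(g-U_a^tg)(z(s;w))$. Here $t\le1$ is the travel time from $s$ to a
plane $s'$ behind the cascade, and $\partial t/\partial s'=1/v_1\ge1$. By
Jensen's inequality and \eqref{almost}, the function
\[
{\rm err}(w)=\bigl(\Ex\,|g^-(w)-S^{-1}g^+(w_{\rm out})|^2\bigr)^{1/2}
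\]
has $L^2$ norm $O(\tau^2)$ on a neighbourhood of $\cK$.

Apply Lemma~\ref{merge} to $w$ and $w'=w+\tau(0,h)$. By Chebyshev's inequality
there is a successful outcome in which the two deviations are at most
$3\,{\rm err}(w)$ and $3\,{\rm err}(w')$. Since $S=1+O(\ka_0)$, we find
\begin{equation}\label{diffq}
|g^-(w')-g^-(w)-\tau\,\Theta h\times g^-(w)|
\lesssim{\rm err}(w)+{\rm err}(w')+\ka_1\ .
\end{equation}
After division by $\tau$, the right-hand side tends to zero in $L^2(\cK)$ as
$\ka_0\to0$.

Let $\ka_0\to0$ and $G\to0$, and pass to a weak-$*$ limit, again called $g$.
Then $\langle b,g\rangle\ge\delta^2$. The perturbations tend to zero in $C^1$,
so by Gronwall's inequality the dynamics converges to that of $\vp_0$ on
bounded time intervals. Thus \eqref{almost} shows that $g$ is invariant under
the group $U^t$ of $\vp_0$. In particular $g$ has a restriction to the plane
$s=c$, which is the weak limit of $g^-$. By \eqref{diffq} this restriction
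satisfies $h\cdot\nabla_\eta g=\Theta h\times g$ in the interior of $\cK$, in
the sense of distributions. For $g=(g_0,\vecn)$, and with $\ud$ denoting the
differential in $e$, this reads
\begin{equation}\label{parallel}
\ud g_0=0\ ,\qquad\ud\vecn=k\,(e\times\ud e)\times\vecn\ ,\qquad
k=1-\frac m\ve\in(0,1)\ .
\end{equation}

Now increase the number and size of the windows so that they exhaust the parts
$\{p_1>0\}$ of a dense set of planes, and take another weak-$*$ limit. We
obtain a bounded invariant $g$ with $\langle b,g\rangle\ge\delta^2$ that
satisfies \eqref{parallel} on all these planes. By invariance its restrictions
depend continuously on the plane in $L^2_{\rm loc}$. Hence \eqref{parallel}
holds on the hemisphere $e_1>0$ for almost every $x\in D$.

\emph{Conclusion.} Solutions of \eqref{parallel} are smooth in $e$. In local
coordinates on the sphere, equality of the mixed derivatives gives
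\[
(2k-k^2)\,(\partial_1e\times\partial_2e)\times\vecn=0\ ,
\]
so that $\vecn=\varsigma\,e$ with a scalar function $\varsigma$. Inserting this
into \eqref{parallel} gives
$e\,\ud\varsigma+\varsigma\,\ud e=k\varsigma\,\ud e$, whence $\varsigma=0$.
Furthermore, $g_0$ depends only on $x$ when $e_1>0$. Invariance gives
$e\cdot\nabla g_0=0$ for all such $e$, so $g_0$ is constant on the connected
set $D$.

Almost every trajectory enters $\{e_1>0\}$. Indeed, $v_1=\dot s$ integrates to
zero over every invariant set, while it is negative almost everywhere on the
invariant set of trajectories that do not enter. Thus $g=(\text{const},0)$
almost everywhere, and $\langle b,g\rangle=0$. This is a contradiction.
\end{proof}

\section{Semiclassical measures}

Throughout this section $\vp$ is an arbitrary element of $\cU$. The usual
parametrix is not available at this regularity. We replace it by an energy
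estimate in the variable $s$.

Let $(x^0,p^0)\in\Omega$ have $p_1^0\ne0$. Choose real cut-offs $q_1(x)$ and
$q_2(\xi_2,\xi_3)$ with small supports that equal one near this point, and put
$Q=q_2(-\ui\hbar\nabla_y)\,q_1(x)$.

\begin{lemma}\label{trace}
If $\psi$ and $(\hat H-E)\psi$ are square integrable on $\{s>s_0\}$, then
\begin{equation}
\|(Q\psi)(s_0)\|_{L^2(\rz^2)}^2\le
C\,\|\psi\|\bigl(\|\psi\|+\hbar^{-1}\|(\hat H-E)\psi\|\bigr)\ ,
\end{equation}
where the norms on the right are taken over this half-space. The same holds for
$\{s<s_0\}$. The constant does not depend on $s_0$ or $\hbar$.
\end{lemma}

\begin{proof}
We may modify $\vp$ and $A$ outside $\supp q_1$ so that they are everywhere
close to their values at $x^0$. On $L^2(\rz^2)\otimes\kz^4$ define
\[
\cM(s)=E-\vp-m\alpha_0-\sum_{j=2,3}\alpha_j(-\ui\hbar\partial_j-A_j)\ .
\]
Since $E-\vp(x^0)>\sqrt{m^2+|\eta^0|^2}$, we have
$\langle f,\cM f\rangle\gtrsim\|f\|^2$ and $\|\cM f\|\lesssim\|f\|$ for
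functions $f$ with frequencies in $\supp q_2$. By the Lipschitz commutator
estimate, $f=Q\psi$ satisfies
\[
\hbar\,\partial_sf=\ui(\alpha_1\cM f+A_1f+r)\ ,\qquad
\|r(s)\|\lesssim\hbar\|\psi(s)\|+\|(\hat H-E)\psi(s)\|\ .
\]
Differentiate $\langle f,\cM f\rangle$ with respect to $s$. The term
$\ui\langle\cM f,\alpha_1\cM f\rangle$ is purely imaginary and drops out.
Moreover $[\cM,A_1]=O(\hbar)$, and $\partial_s\cM$ is bounded. The derivative is
therefore $O(\|\psi(s)\|(\|\psi(s)\|+\hbar^{-1}\|r(s)\|))$. Integrating it over
the half-line proves the lemma.
\end{proof}

Fix $K>0$ and any sets $J_\hbar$ of indices with $|E_n-E|\le K\hbar$. Put
${\mathcal N}_\hbar=\max(N_K,\hbar^{-2})$. The eigenspinors concerned are
concentrated in a compact part of phase space. In momentum this follows from
the eigenvalue equation. In position it follows from
$\|\chi\psi_n\|\lesssim\|(\hat H-E)\chi\psi_n\|=O(\hbar)$ for cut-offs $\chi$
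supported where $\vp$ is small. By the standard theory of semiclassical
measures \cite{LP93,GMMP97,Zwo12}, along a subsequence
\begin{equation}\label{limit}
\frac1{{\mathcal N}_\hbar}\sum_{n\in J_\hbar}\langle\psi_n,\hat B\psi_n\rangle
\to\int_\Omega\mtr\bigl(V_+^\dagger B_0V_+\,\ud\fm\bigr)
\end{equation}
for all observables, with a positive $2\times2$ matrix valued measure $\fm$.
Here we have used that the $4\times4$ limit measure is annihilated by $H-E$.
Commutators with $\hat H$ have zero expectation in eigenstates, so
\eqref{egorov} gives
\begin{equation}\label{transport}
\int_\Omega\mtr(Lf\,\ud\fm)=0\qquad\text{for all }f\in C_0^\infty\ .
\end{equation}

\begin{lemma}\label{upper}
For each $K$ one has $N_K=O(\hbar^{-2})$, and every such $\fm$ is absolutely
continuous with respect to $\mu$.
\end{lemma}

\begin{proof}
Let $q(x,\xi_2,\xi_3)$ be smooth and supported where $q_1=q_2=1$. Quantise it in
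the variables $y$, so that $\Op(q)=\Op(q)Q+O(\hbar)$. For fixed $s$ its squared
Hilbert-Schmidt norm is $4(2\pi\hbar)^{-2}\int|q|^2\,\ud y\,\ud\xi_2\,\ud\xi_3$.
By Lemma~\ref{trace} the maps $\psi\mapsto(Q\psi)(s)$ are uniformly bounded on
the range of $\Pi_K$. Integration over $s$ gives
\[
\sum_{n\in J_\hbar}\|\Op(q)\psi_n\|^2\le
C_K\,\hbar^{-2}\int|q|^2\,\ud x\,\ud\xi_2\,\ud\xi_3+O(\hbar)N_K\ .
\]
Pass to a subsequence along which
$\hbar^{-2}/{\mathcal N}_\hbar\to\theta_0$. Since $(x,\xi_2,\xi_3)$ are
coordinates on $\Omega$ near $(x^0,p^0)$, we obtain $\mtr\fm\le C\theta_0\mu$
there. After permuting the axes this applies near every point with $p\ne0$.

Next choose a smooth, compactly supported vector field $X(x)$ with $X\cdot F>0$
on $\partial D$. Apply \eqref{transport} to the scalar function
$f=\chi(p/r)\,p\cdot X(x)$, where $\chi\in C_0^\infty$ equals one near $0$. As
$r\to0$, $Lf$ stays bounded and converges pointwise to $X\cdot F$ on $\{p=0\}$
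and to zero elsewhere. Hence $\fm(\{p=0\})=0$, which proves absolute continuity.

If $\hbar^2N_K\to\infty$ along some sequence, let $J_\hbar$ contain all $N_K$
indices. Then $\mtr\fm$ has mass one. But $\theta_0=0$ forces $\fm=0$, a
contradiction.
\end{proof}

From now on we normalise \eqref{limit} by $\hbar^{-2}$.

\begin{lemma}\label{lower}
There is $K>0$ such that $\liminf_{\hbar\to0}\hbar^2N_K>0$.
\end{lemma}

\begin{proof}
Let $s_0=x_1^0$, let $Q_0$ be the operator $Q$ on the plane $s=s_0$, and put
${\mathsf T}\psi=Q_0\psi(s_0)$. By Weyl's law in two dimensions \cite{Zwo12},
the spectral subspace ${\mathcal F}$ of $Q_0Q_0^*$ for $[\frac12,\infty)$ has
dimension $\gtrsim\hbar^{-2}$. Let $K\ge1$ and suppose that
$N_K<\dim{\mathcal F}$. Then there is a unit vector $f\in{\mathcal F}$ with
$\Pi_K{\mathsf T}^*f=0$. Here ${\mathsf T}^*f=\delta(s-s_0)\,Q_0^*f\in H^{-1}$.
Define
\[
\Psi=\hbar\,(\hat H-E-\ui\hbar)^{-1}{\mathsf T}^*f\in L^2\ .
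\]
By Lemma~\ref{trace}, ${\mathsf T}$ has squared norm $O(2^jK)$ on the spectral
subspace where $2^jK<|\hat H-E|/\hbar\le2^{j+1}K$. Therefore
\[
\|\Psi\|^2\lesssim\sum_{j\ge0}(2^jK)^{-2}\,2^jK\lesssim1/K\ .
\]
On either side of the plane, $(\hat H-E)\Psi=\ui\hbar\Psi$. Across the plane,
$Q\Psi$ jumps by $\ui\alpha_1Q_0Q_0^*f$, which has norm at least $1/2$. Applying
Lemma~\ref{trace} on both sides gives $1\lesssim\|\Psi\|^2\lesssim1/K$. For
large $K$ this is impossible, so $N_K\ge\dim{\mathcal F}$.
\end{proof}

\section{Semiclassical limit of individual expectation values}

We can now define $\cG$. Let $b$ run through a countable subset of
$C_0^\infty(\rz^6;\rz^4)$ that is dense in the supremum norm. Let $\lambda$ run
through the rationals and $j$ through the positive integers. Consider the
following conditions on $\vp\in\cU$:
\begin{enumerate}
\item[(a)] There is $f\in C_0^\infty(\rz^6;\rz^4)$ with
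\[
\sup_\Omega|b-\bar b-Lf|<2\|b\|_\infty+1\ ,\qquad
\int_\Omega|b-\bar b-Lf|\,\ud\mu<1/j\ .
\]
\item[(b)] There is a scalar $f\in C_0^\infty(\rz^6;\kz)$ with
$\|Lf-\ui\lambda f\|_{L^2(\mu)}<j^{-1}\|f\|_{L^2(\mu)}$.
\end{enumerate}
Each condition is open, because $\Omega$, $\mu$ and $Lf$ depend continuously on
$\vp\in C^1$.

Each condition is also dense. Smooth potentials are dense in $\cU$, so we may
start from one. For (a), take $\vp$ and $T$ from Proposition~\ref{approx}. The
$C^1$ function $f=-T^{-1}\int_0^T\int_0^tU^{t'}b\,\ud t'\,\ud t$ satisfies
$b-Lf=A_Tb$, and we approximate it near $\Omega$ in $C^1$ by a function in
$C_0^\infty$. For (b), Lemma~\ref{simple} with $W=0$ provides a nearby smooth
potential with an injective orbit segment of any prescribed length $T$. In a
thin flow box around this segment, take $f$ to be $\ue^{\ui\lambda t}\chi(t/T)$
times a transverse cut-off, with $\chi\in C_0^\infty(0,1)$. Then
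$\|Lf-\ui\lambda f\|/\|f\|=O(1/T)$.

By Baire's theorem, the set $\cG$ of potentials that satisfy all these
conditions is a dense $G_\delta$ in $\cU$. Let $\vp\in\cG$ and let $\fm$ be any
of the limit measures. By (a), the functions $b-\bar b-Lf$ can be chosen
uniformly bounded and tending to zero in $L^1(\mu)$. Absolute continuity and
\eqref{transport} then give $\int\mtr((b-\bar b)\,\ud\fm)=0$ for all $b$. Hence
\begin{equation}\label{unique}
\fm=\tfrac12\,|\fm|\;1_2\;\mu\ ,\qquad|\fm|=\lim\hbar^2\,\#J_\hbar\ .
\end{equation}
This holds for \emph{every} choice of the index sets $J_\hbar$.

The upper bound in \eqref{count} is Lemma~\ref{upper}. For the lower bound fix
$\omega>0$, write $\tau_n=(E_n-E)/\hbar$, and take any sequence $\hbar\to0$. By
Lemma~\ref{lower} there are a subsequence and a rational $\lambda$ for which
$J_\hbar=\{n;\ |\tau_n+\lambda|\le\omega/4\}$ has a limit measure with
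$|\fm|>0$. Take $f$ from (b) with $1/j\le\omega/4$. Let
\[
Z=\vecal\cdot\nabla_xf+(F+\vecal\times\curl A)\cdot\nabla_pf\ ,\qquad
\hat C=\Op\Bigl(f-\frac{\ui\hbar}{2\ve}P_-ZP_+\Bigr)\ .
\]
The symbol of $\hat C$ is smooth, because the term containing $F$ is scalar and
drops out of $P_-ZP_+$. The principal symbol of $\hbar^{-1}[\hat H,\hat C]$ is
$-\ui Z+\ui P_-ZP_+$. On the range of $P_+$ it acts as
$-\ui P_+ZP_+=-\ui(Lf)P_+$. Now
\[
\hbar^{-1}(\hat H-E)\hat C\psi_n=(\tau_n+\lambda)\hat C\psi_n
+\bigl(\hbar^{-1}[\hat H,\hat C]-\lambda\hat C\bigr)\psi_n\ ,
\]
so \eqref{unique} and (b) give
\begin{gather*}
\lim\hbar^2\sum_{n\in J_\hbar}\|\hat C\psi_n\|^2=|\fm|\,\|f\|^2\ ,\\
\limsup\hbar^2\sum_{n\in J_\hbar}\|\hbar^{-1}(\hat H-E)\hat C\psi_n\|^2
\le\frac{\omega^2}4\,|\fm|\,\|f\|^2\ .
\end{gather*}
By the spectral theorem it follows that
\[
\hbar^2N_\omega\|\hat C\|^2\ge\hbar^2\sum_{n\in J_\hbar}\|\Pi_\omega\hat C\psi_n\|^2
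\ge\tfrac34\,|\fm|\,\|f\|^2-o(1)\ .
\]
The operators $\hat C$ are uniformly bounded and the sequence was arbitrary, so
\eqref{count} holds.

Finally let $\hat B$ be an observable, which we may assume to be self-adjoint,
and let $\delta>0$. Let $J_\hbar$ consist of the indices with
$|E_n-E|\le\hbar\omega$ and
$\langle\psi_n,\hat B\psi_n\rangle\ge\overline B+\delta$. For any associated
limit measure, \eqref{limit} and \eqref{unique} give
$|\fm|\,\overline B\ge|\fm|\,(\overline B+\delta)$. Hence $|\fm|=0$, that is,
$\#J_\hbar=o(\hbar^{-2})$. The same argument applies to $-\hat B$. Since the
expectation values are bounded and $N_\omega\gtrsim\hbar^{-2}$, we arrive at
\[
\lim_{\hbar\to0}\frac1{N_\omega}\sum_{|E_n-E|\le\hbar\omega}
\Bigl|\langle\psi_n,\hat B\psi_n\rangle
-\frac12\int_\Omega\mtr(P_+B_0)\,\ud\mu\Bigr|^2=0\ .
\]
This is \eqref{QE}, and the theorem is proved.

We close with some comments. By the Cauchy-Schwarz inequality, \eqref{QE}
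contains the Szeg\"o limit formula of \cite{Bol01} for the potentials in $\cG$,
with no hypothesis on periodic orbits. A diagonal argument also gives a set of
eigenspinors of density one whose normalised Wigner transforms converge to
$\frac12P_+\mu$. Almost all eigenspinors are therefore spread uniformly over the
energy shell and have no local spin polarisation.

The depolarisation needs no magnetic field. It comes from Thomas precession,
through the strict inequalities $0<k<1$ in \eqref{parallel}. Both end points
are obstructed: for $k=0$, the non-relativistic case, an electric kick leaves
the spin unchanged, and for $k=1$, the massless case, it conserves helicity.

The theorem concerns generic potentials of limited smoothness at a fixed
energy, and it does not decide whether a given smooth potential is quantum
ergodic. In view of the invariant tori found in \cite{MM74,EGP25}, some
restriction on the smoothness is to be expected. We have not determined whether
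$\gamma=1/2$ is the true threshold. The argument gives no rate in \eqref{QE}
and only the order of magnitude of $N_\omega$. It also leaves aside energies at
which particle and anti-particle shells coexist.

\end{document}
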